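\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{supA}{Supplement A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmBp}{Theorem B$'$}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}

\title{Good reduction of factors, fibres and bases}
\author{Claude}
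\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that good reduction does not pass from a product of smooth projective varieties to its factors. Over $\mathbb R((t))$, a quadric threefold with no smooth proper model acquires good reduction when multiplied by a conic. Over $\C((t))$, by contrast, a non-uniruled factor can always be cancelled. We also show that good reduction does not pass from a $\PP^1$-bundle to its base, even after a finite extension. A similar construction dominates every even-dimensional nodal degeneration by a smooth projective family after a quadratic base change.
\end{abstract}
\maketitle
\begin{center}
\textbf{Keywords}: good reduction, cancellation, nodal degeneration
\end{center}
\begin{center}
\textbf{MSC Number: 14D06, 14G20}
\end{center}

\section{Introduction}
Fix a complete discrete valuation ring $R$ with uniformizer $\pi$, fraction field $K$ and residue field $k$ of characteristic different from $2$. A smooth projective $K$-variety has \emph{good reduction} if it is the generic fibre of a smooth projective $R$-scheme. It has \emph{potentially good reduction} if this holds after a finite extension of $K$. A product of varieties with good reduction has good reduction. The cancellation problem for good reduction asks for the converse: if $Y\times Z$ has good reduction, must $Y$ have it too?

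Several positive results point in this direction. For abelian varieties the answer is yes, by the criterion of N\'eron--Ogg--Shafarevich \cite{ST}. A curve of positive genus inherits good reduction from any curve covering it \cite{LL}. Over $\C$, a canonically polarized limit of products is a product, by \cite{BHPS}, which extends \cite{vO}. The same holds for Fano limits by \cite{Li}. Each of these results restricts both factors or the special fibre. To our knowledge the problem has not been settled without such restrictions.

The difficulty is that a smooth model of a product need not be a product: $\PP^1\times\PP^1$ specializes to the Hirzebruch surface $\mathbb F_2$. Our first theorem uses this freedom to give a negative answer.

\begin{thmA}
Let $a,b\in R^\times$ be such that the conic $x_1^2-ax_2^2-bx_3^2=0$ has no point over $k$. Let $Z\subset\PP^2_K$ be this conic, and let $Y\subset \PP^4_K$ be the quadric
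\[
x_1^2-ax_2^2-bx_3^2+abx_4^2=\pi x_0^2 .
\]
\begin{enumerate}
\item[(a)] $Y\times Z$ has good reduction.
\item[(b)] No smooth proper variety stably birational to $Y$ has a smooth proper model over $R$.
\end{enumerate}
\end{thmA}

For example, one can take $R=\mathbb R[[t]]$ or $\mathbb Q[[t]]$, and $a=b=-1$. The genus of $Z$ plays no role.

\begin{supA}
With $Y$ as in Theorem A, there are smooth projective curves $Z'$ of every odd genus such that $Y\times Z'$ has good reduction.
\end{supA}

When the residue field is $\C$, such examples disappear. This is a special case of a result on fibrations, which places no condition on the fibres or on the special fibre of the model.

\begin{thmAp}
Let $R=\C[[t]]$. Let $f:X\to Z$ be a smooth morphism of smooth projective $K$-varieties with geometrically connected fibres, where $Z$ is not geometrically uniruled. Let $\cX$ be a smooth projective model of $X$, and let $s\in\cX(R)$ pass through a very general point of the special fibre. Then the fibre of $f$ through $s$ has good reduction. More precisely, the normalization of its closure in $\cX$ is smooth over $R$.

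In particular, if $Y\times Z$ has good reduction and $Z$ is not geometrically uniruled, then $Y$ has good reduction.
\end{thmAp}

We next turn from the fibres of a smooth fibration to its base. Here good reduction fails to descend over every residue field, possibly after enlarging it, and no extension of $K$ repairs the failure.

\begin{thmB}
Let $\cY\subset\PP^5_R$ be a flat family of hypersurfaces of degree $d\geq 7$ containing a plane $P\cong\PP^2_R$. Suppose that the generic fibre $Y$ is smooth, and that the special fibre is smooth except for one node, which lies on $P$.
\begin{enumerate}
\item[(a)] There is a vector bundle $E$ of rank $2$ on $Y$ such that $\PP(E)$ has good reduction.
\item[(b)] $Y$ has no smooth proper model over any finite extension of $K$.
\end{enumerate}
Such a family exists for every $d\geq7$ if $k$ is infinite. If $k$ is finite, it exists after a finite unramified extension of $K$.
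\end{thmB}

Part (b) is an instance of a known phenomenon. Nodal degenerations of complex surfaces can be resolved simultaneously after a quadratic base change \cite{At}. Voisin \cite{Vo} showed that in higher even dimensions they often have no smooth K\"ahler filling after any base change, although their monodromy is finite. The new point is (a). If one does not insist that the fibration be a bundle, it extends to all such degenerations.

\begin{thmBp}
Let $\cY$ be a projective model over $\C[[t]]$ of a smooth projective variety of even dimension $2m\geq2$, and suppose that the special fibre has only nodes. Then, after base change to $\C[[t^{1/2}]]$, there is a surjective morphism $\cX\to\cY$ with $\cX$ smooth and projective over $\C[[t^{1/2}]]$.
\end{thmBp}

We do not settle the cancellation problem over each individual field. Theorem A needs a residue field with a pointless conic, so it says nothing about $p$-adic fields. Over $\C((t))$, the case where the factor $Z$ to be cancelled is uniruled remains open.

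\section{Notation and conventions}
\begin{itemize}
\item Varieties are geometrically integral. For a vector bundle $E$, $\PP(E)$ and $\Gr(j,E)$ parametrize lines and $j$-dimensional subspaces in the fibres.
\item A \emph{model} of a $K$-variety $X$ is a flat proper $R$-scheme $\cX$ with generic fibre $X$. Its special fibre is written $X_0$. It is geometrically connected by Zariski's connectedness theorem. An open subset of a proper $R$-scheme which contains the special fibre is the whole scheme, so smoothness can be checked along the special fibre.
\item We use the Jacobian criterion in the following form. Let $\sigma$ be a section of a vector bundle $E$ on a smooth $R$-scheme $\mathcal P$, and let $x$ be a geometric point of $P_0$ with $\sigma(x)=0$. If $d\sigma:T_xP_0\to E(x)$ is surjective, then the zero scheme of $\sigma$ is smooth over $R$ at $x$.
\item A \emph{node} is a hypersurface singularity at a rational point whose quadratic part is nondegenerate.
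\item By the Lang--Nishimura lemma \cite{Ni}, having a point over a given field is a stable birational invariant of smooth proper varieties.
\item A smooth projective variety over an algebraically closed field of characteristic $0$ which is not uniruled has pseudo-effective canonical bundle \cite{BDPP}.
\item Suppose that all leaves of a foliation on a dense open subset of a smooth complex projective variety $V$ are algebraic. Then there are smooth projective varieties $\widetilde V$ and $B$, a birational morphism $\mu:\widetilde V\to V$ and a surjection $g:\widetilde V\to B$, such that $\mu$ maps a general fibre of $g$ birationally onto the closure of a leaf. This is \cite[Lemma 3.2]{AD}, followed by resolution of singularities.
\end{itemize}

\section{Some preliminary results}
The first lemma gives the obstruction in Theorem A. The other two are used for Theorem A$'$.

\begin{lemma}\label{points}
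Let $Y$ be a smooth proper $K$-variety with $Y(K)=\emptyset$ and $Y(K(\sqrt\pi))\neq\emptyset$. Then no smooth proper variety stably birational to $Y$ has a smooth proper model.
\end{lemma}
\begin{proof}
Both hypotheses are stable birational invariants, so it is enough to treat $Y$. Suppose $\cY$ is a smooth proper model. A $K(\sqrt\pi)$-point extends to an $R[\sqrt\pi]$-point by properness. The residue field of $R[\sqrt\pi]$ is $k$, so $Y_0(k)\neq\emptyset$. Hensel's lemma then gives a $K$-point of $Y$, a contradiction.
\end{proof}

The next lemma is the classical formal Frobenius theorem. We include the proof because we need it over $\C[[t]]$.

\begin{lemma}\label{frobenius}
Let $R=\C[[t]]$ and $S=R[[x_1,\dots,x_n]]$. Let $F$ be a direct summand of rank $e$ of $\bigoplus_i S\,\partial/\partial x_i$ which is closed under the Lie bracket.
\begin{enumerate}
\item We can write $S=R[[u_1,\dots,u_e,v_1,\dots,v_{n-e}]]$ so that $F$ is spanned by the $\partial/\partial u_i$.
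\item Every ideal of $S$ stable under $F$ is generated by its intersection with $R[[v]]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Rename the variables $u_i$ and $w_j$ so that $F$ has a basis $D_i=\partial/\partial u_i+\sum_jc_{ij}\,\partial/\partial w_j$. Each $[D_i,D_l]$ lies in $F$ and kills $u_1,\dots,u_e$, so it is zero. Put
\[
\rho(h)=\sum_\alpha\frac{(-u)^\alpha}{\alpha!}D^\alpha h .
\]
The series converges, and $D_i\rho(h)=0$ by telescoping. The elements $v_j=\rho(w_j)$ are congruent to $w_j$ modulo $(u)$. Hence $(u,v)$ is a coordinate system, and in it $D_i=\partial/\partial u_i$. This proves (1).

In these coordinates $\rho(h)=h(0,v)$, so the coefficient of $u^\alpha$ in $h$ is $\rho(D^\alpha h)/\alpha!$. If $h$ lies in an $F$-stable ideal, then so do these coefficients, because ideals of $S$ are closed. This proves (2).
\end{proof}

The argument of the following lemma is familiar from the theory of foliations with pseudo-effective conormal determinant, and we claim no novelty for it.

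\begin{lemma}\label{compact}
Let $V$ be a smooth complex projective variety, $L$ a pseudo-effective line bundle, and $\theta:L\to\Omega^r_V$ a nonzero map with zero set $\Sigma$. Suppose that on $V\setminus\Sigma$ the image of $\theta$ is the determinant of the conormal bundle of a foliation of codimension $r$ with algebraic leaves. Then the closure of the leaf through a very general point is disjoint from $\Sigma$.
\end{lemma}
\begin{proof}
Take $\mu:\widetilde V\to V$ and $g:\widetilde V\to B$ as in \S2, so that $\dim B=r$. Where $g$ is smooth, $g^*\omega_B$ is a subbundle of $\Omega^r_{\widetilde V}$. The composition
\[
\mu^*L\xrightarrow{\ \mu^*\theta\ }\mu^*\Omega^r_V\longrightarrow\Omega^r_{\widetilde V}
\]
takes values in this subbundle, since it does so generically. On a very general fibre $G$ of $g$ we therefore get a nonzero map $\mu^*L|_G\to\cO_G$. If $D$ is its divisor of zeros, then $\mu^*L|_G\cong\cO_G(-D)$.

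On the other hand, $\mu^*L|_G$ is pseudo-effective. Indeed, fix an ample $H$ on $\widetilde V$. For each $j\geq1$ choose an effective $\mathbb Q$-divisor equivalent to $\mu^*L+H/j$. A very general $G$ lies in none of their supports. It follows that $D=0$, so $\theta$ has no zero on $\mu(G)$.
\end{proof}

\section{Factors and fibres}
Steps 1--3 below prove Theorem A and Supplement A. Steps 4--6 prove Theorem A$'$.

For the first three steps, let $Q$ be the quaternion algebra $(a,b)$ over $R$. Its reduced norm is
\[
N=x_1^2-ax_2^2-bx_3^2+abx_4^2 .
\]
Let $\cZ\subset\PP(Q)$ be the smooth conic $N=x_4=0$, which is a model of $Z$. The idea is to use a different lattice for the quadratic form of $Y$ at each point of $\cZ$. These lattices come from the classical modification of a lattice along an isotropic subspace.

\noindent\underline{\textbf{Step 1:}} We construct a smooth projective model of $Y\times Z$.

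Write $Q_\cZ=Q\otimes_R\cO_\cZ$, and let $I$ be the image of the multiplication map $\cO_\cZ(-1)\otimes Q_\cZ\to Q_\cZ$. At a geometric point of $\cZ$, the algebra $Q$ becomes the algebra of $2\times2$ matrices, and this map is left multiplication by a matrix of rank one. So it has constant rank $2$. As $\cZ$ is reduced, $I$ is a subbundle of rank $2$. The form $N$ is multiplicative, so it vanishes on $I$.

Since $N$ is unimodular, $Q_\cZ$ locally has a basis $e_1,e_2,f_1,f_2$, with $e_1,e_2$ spanning $I$, such that
\[
N(u_1e_1+u_2e_2+v_1f_1+v_2f_2)=u_1v_1+u_2v_2 .
\]
Put $M=I+\pi Q_\cZ$. This sheaf is locally free, with basis $e_1,e_2,\pi f_1,\pi f_2$. In this basis, $\pi^{-1}N$ is again $u_1v_1+u_2v_2$. Therefore $\pi^{-1}N-x_0^2$ is a unimodular quadratic form on $M\oplus\cO_\cZ$. Its quadric
\[
\cX\subset\PP(M\oplus\cO_\cZ)
\]
is smooth and projective over $\cZ$, hence over $R$. On the generic fibre we have $M=Q_\cZ$, so the generic fibre of $\cX$ is $Y\times Z$. This proves Theorem A(a).

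\noindent\underline{\textbf{Step 2:}} We prove Theorem A(b).

Since $Z_0(k)=\emptyset$, the algebra $Q\otimes k$ is a division algebra, so $N$ is anisotropic modulo $\pi$. Hence $N(x)$ is nonzero of even valuation for every nonzero $x\in K^4$. The element $\pi x_0^2$ is zero or has odd valuation. So $Y(K)=\emptyset$. On the other hand, $[1:\sqrt\pi:0:0:0]$ is a $K(\sqrt\pi)$-point of $Y$. Lemma \ref{points} now applies.

\noindent\underline{\textbf{Step 3:}} We prove Supplement A.

The field $k$ is infinite, since it carries a pointless conic. So for each $j\geq1$ there is a form $h$ of degree $2j$ over $R$ which cuts out $4j$ distinct geometric points on $Z_0$. The double cover $\cZ'\to\cZ$ given by $w^2=h$ is smooth and projective over $R$, with fibres of genus $2j-1$. Let $Z'$ be its generic fibre. Then $\cX\times_\cZ\cZ'$ is a smooth projective model of $Y\times Z'$.

\medskip
From now on we are in the setting of Theorem A$'$. Put $r=\dim Z$ and $e=\dim X-r$. We may assume that $r,e>0$.

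\noindent\underline{\textbf{Step 4:}} We extend the foliation by the fibres of $f$ to the model.

Let $\cL\subset\Omega^r_{\cX/R}$ be the saturated subsheaf which restricts to $f^*\omega_Z$ on $X$. It is reflexive of rank one on a regular scheme, so it is invertible. Let $\Sigma$ be the zero set of the inclusion $\theta:\cL\to\Omega^r_{\cX/R}$. As $f$ is smooth, $\Sigma\subset X_0$. As $\cL$ is saturated, $\Sigma\neq X_0$.

The Pl\"ucker relations for $\theta$ hold on $X$, hence on $\cX$. So on $\cX\setminus\Sigma$, the image of $\theta$ is the determinant of the annihilator of a subbundle $\cF\subset T_{\cX/R}$ of rank $e$. On $X$ this subbundle is $\ker df$. It follows that $\cF$ is closed under the Lie bracket.

\begin{claim}\label{psef}
The line bundle $\cL|_{X_0}$ is pseudo-effective.
\end{claim}
\begin{proof}
Let $\mathcal H$ be ample on $\cX$. As $\omega_Z$ is pseudo-effective, $\cL^j\otimes\mathcal H$ is big on $X$ for every $j\geq1$. So some positive power of it has a nonzero section on $X$. By semicontinuity, the same power has a nonzero section on $X_0$. Now let $j\to\infty$.
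\end{proof}

\noindent\underline{\textbf{Step 5:}} We describe the closure of a fibre away from $\Sigma$.

For $s\in\cX(R)$, let $W$ be the fibre of $f$ through $s$. Let $\cW$ be its closure in $\cX$, and $\widetilde\cW$ the normalization of $\cW$. Both are projective models of $W$.

\begin{claim}\label{local}
Let $x\in W_0\setminus\Sigma$ be a closed point.
\begin{enumerate}
\item The completion of $(W_0)_{\mathrm{red}}$ at $x$ is the formal leaf of $\cF|_{X_0}$ through $x$. In particular, $(W_0)_{\mathrm{red}}$ is smooth at $x$.
\item At each point over $x$, the completed local ring of $\widetilde\cW$ is $\C[[\tau,u_1,\dots,u_e]]$, with $t=\tau^\nu$ for some $\nu\geq1$.
\end{enumerate}
\end{claim}
\begin{proof}
The ideal of $\cW$ consists of the functions vanishing on $W$, so it is stable under $\cF$. By Lemma \ref{frobenius},
\[
\widehat\cO_{\cW,x}\cong A[[u_1,\dots,u_e]]
\]
for a quotient $A$ of $R[[v]]$. As $\dim W_0=e$, the ring $A/tA$ is Artinian. So $(W_0)_{\mathrm{red}}$ is formally defined by $t=v=0$, which is (1).

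It also follows that $A$ is finite over $R$. It is flat over $R$ because $\cW$ is, and reduced because $\cW$ is reduced and excellent. So its normalization is a product of rings $\C[[\tau]]$ with $t=\tau^\nu$. The normalization of $A[[u]]$ is the product of the corresponding rings $\C[[\tau,u]]$. For excellent schemes normalization commutes with completion, and (2) follows.
\end{proof}

\noindent\underline{\textbf{Step 6:}} We prove Theorem A$'$.

By Hensel's lemma, every closed point of $X_0\setminus\Sigma$ lies on a section. So Claim \ref{local}(1) shows that all leaves of $\cF|_{X_0}$ are algebraic. By Claim \ref{psef} and Lemma \ref{compact}, the closure $\Lambda$ of the leaf through a very general point $x\in X_0$ is disjoint from $\Sigma$.

Let $s$ be any section through $x$, and form $\cW$ as in Step 5. By Claim \ref{local}(1), $\Lambda$ is an irreducible component of $W_0$, and no other component meets it. As $W_0$ is connected, its support is $\Lambda$. Hence Claim \ref{local}(2) applies at every closed point of $\widetilde\cW$.

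Thus $(\widetilde W_0)_{\mathrm{red}}$ is smooth. It is also connected, so it is irreducible. The integer $\nu$ is its multiplicity in $\widetilde W_0$, and so is the same at all points. The section $s$ lifts to $\widetilde\cW$ by properness. This gives a homomorphism of $R$-algebras $\C[[\tau,u]]\to\C[[t]]$, so $t$ is a $\nu$-th power in $\C[[t]]$. Therefore $\nu=1$, and $\widetilde\cW$ is smooth over $R$.

For the last assertion of the theorem, take $f$ to be the projection $Y\times Z\to Z$. \qed

\section{Bases of fibrations}
Theorems B and B$'$ rest on one local picture. The Milnor fibre of a node of dimension $2m$ retracts onto the sphere $S^{2m}$, which is not homotopy equivalent to a projective variety when $m\geq2$. Its twistor space, however, is a projective variety, namely a variety of maximal isotropic subspaces. We replace the node by this variety. For $m=2$ it is $\PP^3$, and the construction can be written with a Pfaffian. The rank $2$ bundles defined by Pfaffians are classical; see \cite{Be}.

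\textit{Proof of Theorem B:} Choose coordinates so that $P$ is $x_1=x_2=x_3=0$. The equation of $\cY$ is then
\[
F=x_1b_1+x_2b_2+x_3b_3,\qquad \deg b_i=d-1 .
\]
Let $p$ be the node of $Y_0$. Since $p\in P$ and $dF(p)=0$, all the $b_i$ vanish at $p$.

\underline{(a):} Let $V=\cO(d-2)\oplus\cO^{\oplus3}$ on $\PP^5_R$. Consider the alternating form $A:\wedge^2V\to\cO(d-1)$ with matrix
\[
\begin{pmatrix}
0&x_1&x_2&x_3\\
-x_1&0&b_3&-b_2\\
-x_2&-b_3&0&b_1\\
-x_3&b_2&-b_1&0
\end{pmatrix}.
\]
Its Pfaffian is $F$. A zero of $A$ is a singular point of a fibre of $\cY$, so $p$ is the only zero of $A$. In particular $A$ has rank $2$ along $Y$, and $E=\ker(A|_Y)$ is a vector bundle of rank $2$.

Let $\ell\subset V$ be the tautological line bundle on $\PP(V)$. The form $A$ gives a section of the rank $3$ bundle $\ell^*\otimes(V/\ell)^*\otimes\cO(d-1)$. Its zero scheme is
\[
\cX=\{(y,[u])\mid A_y(u,\cdot)=0\}.
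\]
We check the Jacobian criterion at a geometric point $(y,[u])$ of $X_0$. After trivializing the bundles near $y$, the differential of the section sends $(\dot y,\dot u)$ to the linear form
\[
w\longmapsto dA(\dot y)(u,w)+A_y(\dot u,w).
\]
Suppose it is not surjective. Then there is a vector $w$, independent of $u$, such that $w\in\ker A_y$ and $dA(\cdot)(u,w)=0$. Complete $u,w$ to a basis $u,w,u',w'$. Up to a unit,
\begin{equation}\label{pf}
F=A(u,w)A(u',w')-A(u,u')A(w,w')+A(u,w')A(w,u').
\end{equation}
On the special fibre, $A(u,w)$ vanishes to order at least two at $y$. The four factors in the last two terms vanish at $y$. So $y$ is a singular point of $Y_0$, that is, $y=p$. Then $A(u',w')$ vanishes at $y$ as well, and the first term of \eqref{pf} vanishes to order at least three. Thus the quadratic part of $F$ at $p$ has rank at most $4$. This is a contradiction, since at a node of a fourfold it has rank $5$.

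So $\cX$ is smooth and projective over $R$. Its generic fibre is reduced with support $\PP(E)$, hence equals $\PP(E)$.

\underline{(b):} The hypotheses are preserved by finite extensions of $K$, so it is enough to exclude a smooth proper model $\cY'$ over $R$. We use the usual uniqueness argument for canonical models, in a form valid in all our residue characteristics.

We first show that $\omega_{\cY'/R}$ is ample. The scheme $\cY'$ is regular, and its special fibre is an irreducible principal divisor. So $\Pic\cY'=\Pic Y$, which is $\mathbb Z\cdot\cO(1)$ by the Grothendieck--Lefschetz theorem. Let $U\subset\cY'$ be an affine open set meeting the special fibre. Its complement is the support of an effective Cartier divisor which is nonzero on $Y$. So $U$ is the nonvanishing locus of a section of $\cO(j)$ for some $j>0$. These sets cover $\cY'$, so $\cO(1)$ is ample. Hence so is $\omega_{\cY'/R}=\cO(d-6)$.

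The bundle $\omega_{\cY/R}$ is ample too, so it remains to prove
\begin{equation}\label{rings}
H^0(\cY,\omega_{\cY/R}^{\otimes j})=H^0(\cY',\omega_{\cY'/R}^{\otimes j})
\quad\text{inside }H^0(Y,\omega_Y^{\otimes j}),\text{ for all }j\geq0.
\end{equation}
Taking $\operatorname{Proj}$ then gives $\cY\cong\cY'$, which is absurd because $Y_0$ is singular.

Both models are normal with integral special fibre. Let $O$ and $O'$ be their local rings at the generic points of the special fibres. These are discrete valuation rings with uniformizer $\pi$. A $j$-canonical form on $Y$ extends to $\cY$ exactly when it lies in $(\Omega^4_{O/R})^{\otimes j}$, and similarly for $\cY'$. Properness gives morphisms
\[
\Spec O\to\cY',\qquad \Spec O'\to\cY .
\]
As $\cY'$ is smooth, pulling back forms along the first one proves the inclusion $\supset$ in \eqref{rings}.

For the other inclusion, we must show that a generator of $\omega_{\cY/R}$ at the centre of $O'$ lies in $\Omega^4_{O'/R}$. This is clear unless the centre is $p$. In that case take affine coordinates $z_1,\dots,z_5$ near $p$, and put $u_i=\partial F/\partial z_i$. The Hessian of $F$ is invertible at $p$. So the $u_i$ are \'etale coordinates on $\mathbb A^5_R$ near $p$, and $dF=\sum g_i\,du_i$, where the $g_i$ generate the same ideal as the $u_i$. This ideal generates $\pi^cO'$ for some $c\geq0$. After renumbering, $g_5$ generates $\pi^cO'$. Write $u_i=\pi^cw_i$ with $w_i\in O'$. Then $\omega_{\cY/R}$ is generated at $p$ by
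\[
\frac{du_1\wedge du_2\wedge du_3\wedge du_4}{g_5}
=\frac{\pi^{4c}}{g_5}\,dw_1\wedge dw_2\wedge dw_3\wedge dw_4\in\Omega^4_{O'/R}.
\]
This proves \eqref{rings}.

\underline{Existence:} Take $p=[1:0:\dots:0]$, and consider the forms $\sum_{i=1}^3x_ib_i$ over $\bar k$ with all $b_i(p)=0$. Being singular at a given point outside $P$ imposes six independent conditions. Indeed, some $x_i$ with $1\leq i\leq3$ is nonzero there, and the system contains $x_i^2$ times every form of degree $d-2$. Being singular at a given point of $P\setminus\{p\}$ imposes the three independent conditions $b_1=b_2=b_3=0$. As $6>\dim\PP^5$ and $3>\dim P_0$, a general member is smooth away from $p$.

A general member has a node at $p$, since $x_0^{d-2}(x_1x_4+x_2x_5+x_3^2)$ has one. So a suitable special fibre exists over $k$ if $k$ is infinite, and over a finite extension of $k$ otherwise.

The same count shows that a general hypersurface over $K$ containing $P$ is smooth. The lifts to $R$ of our equation which vanish on $P$ are Zariski dense among the equations of such hypersurfaces. So some lift has smooth generic fibre. \qed

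In higher dimensions we use isotropic subspaces directly. The quadratic form is allowed to degenerate away from the nodes, where Bertini's theorem keeps the total space smooth.

\textit{Proof of Theorem B$'$:} Let $p$ be a node of $Y_0$. Near $p$, the scheme $\cY$ is a hypersurface $F=0$ in a smooth $\C[[t]]$-scheme $\cA$ of relative dimension $2m+1$. Let $x_1,\dots,x_{2m+1}$ be the partial derivatives of $F$ in some \'etale coordinates. They are again \'etale coordinates, and they define a section of $\cA$ through $p$. Along this section $dF$ vanishes, so
\[
F=\sum_{i,j} a_{ij}x_ix_j-c,
\]
where $(a_{ij})$ is symmetric and invertible at $p$, and $c\in t\,\C[[t]]$. We have $c\neq0$, because the generic fibre is smooth. From now on we work over $R=\C[[t^{1/2}]]$, where we can write $c=\tau^2$.

We first choose a section of a vector bundle. Let $J\subset\cO_\cY$ be the ideal sheaf which equals $(x_1,\dots,x_{2m+1},\tau)$ at each node and $\cO_\cY$ elsewhere. Choose a line bundle $H$ such that $J\otimes H$ is globally generated, and put $V=H^{\oplus(2m+2)}$. Let $v\in H^0(\cY,V)$ consist of $2m+2$ general sections of $J\otimes H$. Here and below, general means general modulo the maximal ideal of $R$. The components of $v$ generate $J\otimes H$ at each node. They have no other common zero on $Y_0$, as $2m+2>\dim Y_0$. By properness, $v$ vanishes only at the nodes.

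Next we choose a quadratic form. Let $\cK$ be the coherent sheaf of quadratic forms $q$ on $V$ with $q(v)=0$. Consider the following condition at a node $p$:
\begin{equation}\label{good}
q_p\text{ is nondegenerate on }V(p),\text{ and }q_p\circ dv\text{ is nondegenerate on }T_pY_0 .
\end{equation}
This is an open condition on $\cK\otimes\C(p)$, and we claim that it is nonempty. Two generating tuples of the same length of an ideal in a local ring differ by an invertible matrix. So $V$ has a local basis in which $v=(x_1,\dots,x_{2m+1},\tau)$. In this basis the form $\sum a_{ij}X_iX_j-X_{2m+2}^2$ lies in $\cK$ and satisfies \eqref{good}.

Choose a line bundle $H'$ such that $\cK\otimes H'$ is globally generated, and let $q$ be a general section of it. Then $q$ satisfies \eqref{good} at every node. Define the closed subscheme
\[
\cX=\{(y,\Lambda)\mid v(y)\in\Lambda,\ q_y|_\Lambda=0\}\subset\Gr(m+1,V).
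\]
For any quadratic form in $2m+2$ variables over an algebraically closed field, every isotropic vector lies in a totally isotropic subspace of dimension $m+1$. So $\cX\to\cY$ is surjective. It remains to show that $\cX$ is smooth over $R$.

Away from the nodes, $\cY$ is smooth over $R$ and $v$ has no zero. There the condition $v\in\Lambda$ defines the smooth $R$-scheme $\mathcal G=\Gr(m,V/\langle v\rangle)$. Inside $\mathcal G$, the scheme $\cX$ is the zero scheme of $q|_\Lambda$. This is a section of the vector bundle of $H'$-valued quadratic forms on $\Lambda$ which vanish at $v$. That bundle is a quotient of the pull-back of $\cK\otimes H'$, so it is generated by the space of sections from which $q$ was chosen. By Bertini's theorem, $q|_\Lambda$ is transverse to the zero section on $G_0$, and the Jacobian criterion applies.

Near a node $p$, trivialize $V$ and $H'$, and lift $v$ and $q$ to $\cA$. Then $q(v)=hF$ for some function $h$. Comparing quadratic parts on the special fibre and using \eqref{good}, we see that $h$ is a unit at $p$. As $q_p$ is nondegenerate, the scheme $\mathcal S$ of totally isotropic subspaces $\Lambda$ of dimension $m+1$ is smooth over $\cA$ near $p$. On $\mathcal S$, the condition $v\in\Lambda$ implies $q(v)=0$, and hence $F=0$. So $\cX$ is the zero scheme in $\mathcal S$ of the section of $V/\Lambda$ induced by $v$.

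Since $v(p)=0$, the differential of this section at $(p,\Lambda)$ has the same image as
\[
T_pY_0\xrightarrow{\ dv\ }V(p)\longrightarrow V(p)/\Lambda .
\]
By \eqref{good}, the image of $dv$ is a hyperplane of dimension $2m+1$ on which $q_p$ is nondegenerate. It contains no totally isotropic subspace of dimension $m+1$, so it does not contain $\Lambda$. Hence the displayed map is surjective, and the Jacobian criterion applies again. \qed

\begin{remark}
The parity assumption in Theorem B$'$ cannot be dropped. If a smooth projective variety $X$ surjects onto $Y$, then the rational cohomology of $Y$ embeds in that of $X$. So the monodromy of $Y$ is trivial whenever $X$ has good reduction. For a Lefschetz degeneration of odd dimension whose vanishing cycle is nonzero in rational homology, the monodromy has infinite order by the Picard--Lefschetz formula.
\end{remark}

\end{document}
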